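# Sharp Riesz–Fejér inequalities in every dimension, in convex domains, and on convex curves

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Let $\mathbb D$ be the unit disc and $\mathbb T=\partial\mathbb D$. Lengths and areas are not normalised.

Fejér and Riesz [FR] proved that $\int_{-1}^1|f|^p\le\frac12\int_{\mathbb T}|f|^p$ for holomorphic $f$. For $f$ in the harmonic Hardy space $h^p$, the sharp inequality is
$$\int_{-1}^1|f|^p\,dx\le \frac1{2\cos^p(\pi/2p)}\int_{\mathbb T}|f|^p\,|dz|,\qquad 1<p<\infty. \tag{1}$$
It is due to Kayumov, Ponnusamy and Kaliraj [KPK] for $p\le2$, and to Melentijević and Božin [MB] for all $p$.

**Higher dimensions.** Analogues in balls and half-spaces go back to du Plessis [P]. Chen and Hamada [CH] treated pluriharmonic functions. For a weighted integral over a one-dimensional diameter of the ball, sharp constants were found by Ahmed and Khalfallah for hyperbolic harmonic functions (see [LLX, Theorem A]) and by Li, Luo and Xu [LLX]. The latter result covers ordinary harmonic functions when $p<2(n-1)/(n-2)$. I know of no earlier determination of the best constant for a hyperplane section of the ball when $n\ge3$, or for general symmetric convex domains in the plane.

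**Convex curves.** Let $A_p$ be the least constant such that
$$\int_C|f|^p\,|dz|\le A_p\int_{\mathbb T}|f|^p\,|dz|$$
for all closed convex curves $C\subset\mathbb D$ and all $f\in h^p$. Gabriel [G] proved that for holomorphic $f$ the best constant is $2$, for every $p>0$. Hence $A_p\ge2$. The best upper bounds I know are those of Das [D] (see also [HK]):
$$A_p\le4\quad(p\ge2),\qquad A_p\le2\sec^p(\pi/2p)\quad(1<p<2).$$

### New results

Write points of $\mathbb R^n$, $n\ge2$, as $(x,y)\in\mathbb R^{n-1}\times\mathbb R$. Let $\Omega$ be a bounded convex domain symmetric under $y\mapsto-y$. If $n\ge3$, assume also that $\Omega$ is invariant under rotations in $x$. Put
$$D=\Omega\cap\{y=0\},\qquad G=\{s+iy:(se_1,y)\in\Omega\},\qquad G\cap\mathbb R=(s_-,s_+).$$
Let $2\alpha_\pm\in(0,\pi]$ be the interior angles of $G$ at $s_\pm$, and let $\alpha=\max(\alpha_+,\alpha_-)$. For smooth domains, $\alpha=\pi/2$.

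**Theorem 1.** *Let $1<p<\infty$ and let $\Omega$ be as above. In the single case $n=3$, $p>2$, assume that $\Omega$ is a ball. Then every nonnegative $u\in C(\overline\Omega)$ that is subharmonic in $\Omega$ satisfies*
$$\int_Du^p\,dx\le\frac1{2\cos^p(\alpha/p)}\int_{\partial\Omega}u^p\,dS. \tag{2}$$
*For each such $\Omega$ the constant is best possible, even for positive harmonic functions.*

Applying (2) to dilates of $|f|$ and using Fatou's lemma gives the following.

**Corollary.** *For all $n\ge2$, $1<p<\infty$ and $f\in h^p(\mathbb B^n)$,*
$$\int_{\mathbb B^n\cap\{y=0\}}|f|^p\,dx\le\frac1{2\cos^p(\pi/2p)}\int_{\mathbb S^{n-1}}|f|^p\,dS,$$
*and the constant is sharp in every dimension.*

Inequality (1) is the case $n=2$ of the corollary. Theorem 1 also gives the exact constant for every bounded convex plane domain with an axis of symmetry.

**Theorem 2.**

(a) *$A_p=2$ for every $p\ge4$.*

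(b) *For $2\le p\le4$, $A_p\le3^{(4-p)/2}\,2^{(p-2)/2}$. For $1<p\le2$,*
$$\sec^p\frac\pi{2p}\le A_p\le\Big(2-\frac1{1-\cos(\pi p/2)}\Big)\sec^p\frac\pi{2p}.$$
*In particular, $A_p\sim\sec^p(\pi/2p)$ as $p\to1$.*

(c) *$A_2>2$.*

This improves Das's bound for every $p>1$. By (c), the equality in (a) does not extend down to $p=2$.

I do not determine $A_p$ for $1<p<4$. Nor do I prove (2) for non-rotational bodies when $n\ge3$, or for general bodies of revolution when $n=3$ and $p>2$.

The proof of Theorem 1 uses a differential (Picone-type) form of the Schur test used in [MB]. Its test functions need not be harmonic, and a correcting vector field handles $p>2$ in higher dimensions. The proof of Theorem 2(a) compares the Poisson kernel with the angle subtended by the curve. This idea comes from the holomorphic theory, in particular from Carlson; see the survey [Gr].

## 2. Proof of Theorem 1

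Put $N=n-2$ and $a=1/p$.

### 2.1. Reductions

By dilating, mollifying and adding a small constant, we may assume that $u$ is smooth, positive and subharmonic near $\overline\Omega$.

Replace $u$ by $\big(\int (u\circ g)^p\,dg\big)^{1/p}$, the average being over the compact group generated by the assumed symmetries. This function is subharmonic by Minkowski's inequality, and both sides of (2) are unchanged. So we may assume that $u=u(s,y)$ is even in $y$ and that
$$u_{ss}+u_{yy}+\frac Ns u_s\ge0.$$
Here $s=|x|$ if $n\ge3$. If $n=2$, then $s=x$ and all terms with a factor $N$ are absent.

If $\Omega$ is not a ball, approximate $G$ by inscribed convex polygons with the same symmetries whose boundaries pass through $s_\pm$. Their angles at $s_\pm$ are at most $2\alpha$, and their boundary integrals converge to that of $\Omega$. Hence we may assume that $G$ is a polygon or the unit disc.

### 2.2. Strip coordinates

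Let $F$ map the strip $\{\zeta=t+i\phi:|\phi|<\alpha\}$ conformally onto $G$, taking $\mathbb R$ increasingly onto $(s_-,s_+)$. Take $F$ odd if $n\ge3$. Set
$$\kappa=\frac{\pi}{2\alpha}\ge1,\quad r=|F'|,\quad\lambda=\log r,\quad s=\operatorname{Re}F,\quad \Phi=-\frac{F''}{F'}=-\lambda_t+i\lambda_\phi .$$

For the disc, $F=\Phi=\tanh(\zeta/2)$. For a polygon, the Schwarz–Christoffel formula reads
$$F'(\zeta)=Ce^{-c\zeta}\prod_j\big(\cosh\kappa(\zeta-t_j)\big)^{-\nu_j},\qquad c=\frac{\alpha_+-\alpha_-}{2\alpha}.$$
Here $C>0$, $t_j\in\mathbb R$, and the $\pi\nu_j>0$ are the exterior angles at the vertices in the open upper half-plane. These angles sum to $\alpha_++\alpha_-$. Therefore
$$\Phi=c+\sum_j\kappa\nu_j\tanh\kappa(\zeta-t_j),\qquad |c|+\sum_j\kappa\nu_j=1. \tag{3}$$
In both cases, on every closed substrip, $\Phi$ is bounded and $r\to0$ exponentially as $|t|\to\infty$.

In §§2.2–2.3, $\nabla$ and $\Delta$ refer to the variables $(t,\phi)$.

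**Lemma 3.** *Let $0\le\phi<\alpha$. Then*
$$\lambda_\phi\ge0,\qquad|\nabla\lambda|^2\le1+\lambda_\phi\cot(\alpha-\phi), \tag{4}$$
$$\nabla s\cdot\nabla\lambda=2\lambda_\phi s_\phi-s_{\phi\phi}. \tag{5}$$
*If $n\ge3$ and $t>0$, then also*
$$s>0,\qquad s_\phi\ge0,\qquad\nabla s\cdot\nabla\lambda\le s_\phi\cot(\alpha-\phi). \tag{6}$$

*Proof.* The set $\{\omega:\operatorname{Im}\omega\ge0,\ |\omega|^2\le1+\tan(\kappa\phi)\operatorname{Im}\omega\}$ is convex and contains the closed upper half of the unit disc. It contains every $\omega=\tanh(\xi+i\kappa\phi)$ with $\xi\in\mathbb R$, because
$$\operatorname{Im}\omega=\frac{\sin2\kappa\phi}{\cosh2\xi+\cos2\kappa\phi},\qquad|\omega|^2-1=\frac{-2\cos2\kappa\phi}{\cosh2\xi+\cos2\kappa\phi}.$$
So it contains $\Phi$, directly for the disc and by (3) for a polygon. Since $\xi\cot\xi$ decreases,
$$\tan\kappa\phi\le\kappa\tan\kappa\phi=\kappa\cot\kappa(\alpha-\phi)\le\cot(\alpha-\phi).$$
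This proves (4).

Since $F'=s_t-is_\phi$, we have $s_{\phi\phi}=\operatorname{Re}(F'\Phi)=-s_t\lambda_t+s_\phi\lambda_\phi$. This is (5).

Now let $n\ge3$ and $\theta=-\arg F'$. Then $\theta=0$ at $t=0$, $\theta_t=\lambda_\phi\ge0$, and $\theta\to\phi$ as $t\to\infty$. Hence $s_t=r\cos\theta>0$ and $s_\phi=r\sin\theta\ge0$ for $t>0$. Also $s=0$ at $t=0$, so $s>0$ for $t>0$.

It is well known that the conformal radius $R$ of a convex domain is concave. (Apply Schwarz's lemma to a convex combination of two Riemann maps with positive derivatives at $0$.) On $G$ it is even in $s$, hence nonincreasing in $s$ for $s>0$. As $R\circ F=(2/\kappa)\,r\cos\kappa\phi$, this says that $\nabla s\cdot\nabla\lambda\le s_\phi\,\kappa\tan\kappa\phi$, and (6) follows. ∎

### 2.3. The inequality

Fix $0<b<\alpha$ and put $\psi=b-\phi$. We work on $I\times(0,b)$, where $I=\mathbb R$ if $n=2$ and $I=(0,\infty)$ if $n\ge3$. Define
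$$\operatorname{Div}X=s^{-N}\operatorname{div}(s^NX),\qquad L=\operatorname{Div}\nabla=\Delta+\frac Ns\nabla s\cdot\nabla .$$
Writing $u$ for $u\circ F$, we have $Lu\ge0$ by conformality. Put
$$h=r^{-a}\cos a\phi,\qquad w=r^a\sin a\psi,\qquad V=(u/h)^p=\frac{r\,u^p}{\cos^pa\phi},$$
$$X=w\nabla(hV)-hV\nabla w.$$
The chain rule gives
$$L(hV)=p(u/h)^{p-1}Lu-(p-1)V\,Lh+(1-a)\,hV|\nabla\log V|^2 .$$
Since $\operatorname{Div}X=wL(hV)-hV\,Lw$, we obtain
$$\operatorname{Div}X\ge whV\big[(1-a)|\nabla\log V|^2+E_0+E_1\big], \tag{7}$$
where $E_0=-\Delta w/w-(p-1)\Delta h/h$ and $E_1=-(N/s)\nabla s\cdot\nabla\log(wh^{p-1})$.

Put $\mu=1-2a$ and, for $n\ge3$, $K=s_\phi/s\ge0$. Since $\lambda$ is harmonic,
$$E_0=a\Big[1-|\nabla\lambda|^2+2\lambda_\phi\big(a\cot a\psi-(1-a)\tan a\phi\big)\Big],$$
$$E_1=N\Big[\mu\,\frac{\nabla s\cdot\nabla\lambda}{s}+K\big(a\cot a\psi+(1-a)\tan a\phi\big)\Big].$$
Because $\phi+\psi<\alpha\le\pi/2$,
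$$a\cot a\psi\ge\cot\psi\ge\cot(\alpha-\phi),\qquad(1-a)\tan a\phi\le a(1-a)\tan\phi\le\tfrac14\cot\psi. \tag{8}$$
By (4) and (8), $E_0\ge0$.

We now produce a field $Y$ with $\operatorname{Div}Y\ge0$.

*Case 1: $n=2$ or $p\le2$.* If $n=2$, then $E_1=0$. If $n\ge3$ and $p\le2$, then $-1<\mu\le0$, and (6) and (8) give $E_1\ge0$. Take $Y=X$.

*Case 2: $n\ge3$ and $p>2$.* Now $0<\mu<1-a$. Let $e_\phi$ be the unit vector in the $\phi$ direction, and take
$$Y=X+X_1,\qquad X_1=\mu NK\,whV\,e_\phi .$$
Put $v=\partial_\phi\log V$. Since $wh=\sin a\psi\cos a\phi$,
$$\operatorname{Div}X_1=\mu N\,whV\Big[\frac{s_{\phi\phi}}s+(N-1)K^2-aK(\cot a\psi+\tan a\phi)+Kv\Big].$$
Add this to (7). By (5), the terms containing $s_{\phi\phi}$ cancel, and
$$\begin{aligned}\frac{\operatorname{Div}Y}{whV}\ge{}&(1-a)v^2+\mu NKv+\mu NK\big(2\lambda_\phi+(N-1)K\big)\\&+NK\big(2a^2\cot a\psi+(1-2a+2a^2)\tan a\phi\big).\end{aligned}$$
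The second line is nonnegative. Also
$$(1-a)v^2+\mu NKv\ge\mu(v^2+NKv)\ge-\tfrac14\mu N^2K^2.$$
Hence
$$\frac{\operatorname{Div}Y}{whV}\ge\mu NK\Big(2\lambda_\phi+\big(\tfrac34N-1\big)K\Big).$$
This is nonnegative if $N\ge2$. If $N=1$, then $\Omega$ is a ball and $K=\lambda_\phi=\sin\phi/(\cosh t+\cos\phi)$, so it is again nonnegative.

*Integration.* Apply the divergence theorem to $s^NY$ on $(I\cap(-T,T))\times(0,b)$. This field is smooth on the closed rectangle.

- On $\phi=b$ we have $w=0$, so $Y\cdot e_\phi=-hVw_\phi=aV\cos ab$.
- On $\phi=0$, evenness gives $(hV)_\phi=s_\phi=0$, so again $Y\cdot e_\phi=aV\cos ab$.
- The $t$-component of $Y$ is $whV(\partial_t\log V-2a\lambda_t)=O(r)$, so the flux through $|t|=T$ tends to $0$.
- For $n\ge3$ there is no flux through $t=0$, where $s=0$.

Letting $T\to\infty$, we get
$$\int_I\big(u^prs^N\big)(t,0)\,dt\le\frac1{\cos^pab}\int_I\big(u^prs^N\big)(t,b)\,dt .$$
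By (4), $r(t,b)\le r(t,\alpha)$, and $r(\cdot,\alpha)$ is integrable because $\partial G$ has finite length. So we may let $b\uparrow\alpha$ by dominated convergence. Up to a common factor, the two integrals are then $\int_Du^p$ and $\frac12\int_{\partial\Omega}u^p$. This proves (2).

### 2.4. Sharpness

Return to a general $\Omega$. We may assume that $\alpha=\alpha_+$. For small $\varepsilon>0$ put
$$z=s_++\varepsilon-s+iy,\qquad v_\varepsilon=\operatorname{Re}z^{-a}+M|z|^{1-a}.$$
On $\overline\Omega$ we have $\operatorname{Re}z\ge\varepsilon$. The Laplacian of $v_\varepsilon$ in $\mathbb R^n$ is
$$M(1-a)^2|z|^{-1-a}+\frac Ns\,\partial_sv_\varepsilon,\qquad\text{where}\quad|\partial_sv_\varepsilon|\le(1+M|z|)\,|z|^{-1-a}.$$
Choose $M$ large and then $\delta$ small, independently of $\varepsilon$, so that $v_\varepsilon$ is subharmonic where $|z|<\delta$.

Fix $M'>\delta^{-a}+M\delta^{1-a}$. Let $u_\varepsilon=(v_\varepsilon-M')_+$ where $|z|<\delta$, and $u_\varepsilon=0$ elsewhere. Then $u_\varepsilon$ is continuous and subharmonic, and $u_\varepsilon=\operatorname{Re}z^{-a}+O(1)$ on $\overline\Omega$, uniformly in $\varepsilon$.

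Near $s_+$, the boundary of $G$ consists of two convex arcs leaving the axis at angle $\alpha$. Therefore, as $\varepsilon\to0$,
$$\int_Du_\varepsilon^p\sim c_0\log\frac1\varepsilon,\qquad\int_{\partial\Omega}u_\varepsilon^p\sim2c_0\cos^p(a\alpha)\log\frac1\varepsilon,$$
where $c_0=1$ if $n=2$ and $c_0=|\mathbb S^{n-2}|\,s_+^N$ otherwise. So the constant in (2) is sharp. The harmonic function with the same boundary values majorises $u_\varepsilon$, so the constant is also sharp for positive harmonic functions. ∎

## 3. Proof of Theorem 2(a)

Notation starts afresh. Let $P(z,\zeta)=\dfrac{1-|z|^2}{2\pi|\zeta-z|^2}$ be the Poisson kernel. By Jensen's inequality, $A_p$ is nonincreasing in $p$. Since $A_p\ge2$, it suffices to prove that $A_4\le2$. By approximation, we may assume that $C$ bounds a convex polygon $\Pi$.

### 3.1. A weight

Let $z\in C$ be a point that is not a vertex. The line $\ell$ containing its side meets $\mathbb T$ at two points $\zeta_1,\zeta_2$. Let $T^+$ be the arc of $\mathbb T$ on the same side of $\ell$ as $\Pi$, and let $T^-$ be the other arc. Write their lengths as $2\pi\tau$ and $2\pi\sigma$, so that $\tau+\sigma=1$. Define
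$$k(z,\zeta)=\frac{\operatorname{dist}(\zeta,\ell)}{\pi|\zeta-z|^2},\qquad W(z,\zeta)=\begin{cases}k(z,\zeta),&\zeta\in T^+,\\ \dfrac{2-\tau}{\tau}\,k(z,\zeta),&\zeta\in T^-.\end{cases}$$

Fix $\zeta\in\mathbb T$, and let $\pi\omega$ be the angle subtended by $\Pi$ at $\zeta$. The integral of $\pi k(\cdot,\zeta)$ over a side is the angle subtended by that side. The sides with $\zeta\in T^-$ are those visible from $\zeta$. Together they subtend the angle $\pi\omega$, and so do the remaining sides.

For a visible side, $\Pi$ lies inside the angle $\zeta_1\zeta\zeta_2$, which equals $\pi\tau$. Thus $\omega\le\tau$, and consequently
$$\int_CW(z,\zeta)\,|dz|\le\omega+\frac{2-\omega}\omega\,\omega=2. \tag{9}$$

We shall prove that, for each such $z$,
$$\int_{\mathbb T}P^{4/3}W^{-1/3}\,|d\zeta|\le1. \tag{10}$$
Hölder's inequality then gives $|f(z)|^4\le\int_{\mathbb T}W(z,\zeta)|f(\zeta)|^4|d\zeta|$. Integrating over $C$ and using (9) yields $A_4\le2$.

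### 3.2. Proof of (10)

Let $J_\pm=\int_{T^\pm}P\,(P/k)^{1/3}|d\zeta|$ and $y=\big(\frac{1+\sigma}{1-\sigma}\big)^{1/3}$. Then (10) says that $J_++J_-/y\le1$.

Let $\eta$ be the other endpoint of the chord from $\zeta$ through $z$. We have
$$|\zeta-z||\eta-z|=1-|z|^2,\qquad\frac{|d\eta|}{|d\zeta|}=\frac{\operatorname{dist}(\eta,\ell)}{\operatorname{dist}(\zeta,\ell)}=\frac{|\eta-z|}{|\zeta-z|},$$
and $2\operatorname{dist}(\eta,\ell)=|\eta-\zeta_1||\eta-\zeta_2|$. It follows that
$$J_\pm=\frac1{2\pi}\int_{T^\mp}|Q(\eta)|^{1/3}|d\eta|,\qquad Q(\eta)=\frac{(1-\bar z\eta)^2}{(1-\bar\zeta_1\eta)(1-\bar\zeta_2\eta)} .$$

*First estimate.* The number $1-\bar z\eta$ is a convex combination of the two numbers $1-\bar\zeta_j\eta$, which lie in the right half-plane. So, for the branch with $\arg Q(0)=0$, the value $|\arg Q(\eta)|$ is at most the angle $\zeta_1\eta\zeta_2$. That angle is $\pi\tau$ on $T^-$ and $\pi\sigma$ on $T^+$. The mean value property for $Q^{1/3}\in H^1$ now gives
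$$J_+\cos\frac{\pi\tau}3+J_-\cos\frac{\pi\sigma}3\le1. \tag{11}$$

*Second estimate.* Let $\eta^*$ be the reflection of $\eta$ in the perpendicular bisector of $[\zeta_1,\zeta_2]$. This reflection preserves $T^-$. By convexity,
$$|\eta-z|+|\eta^*-z|\le|\eta-\zeta_1|+|\eta-\zeta_2|.$$
Put $\xi=\log\big|\frac{\eta-\zeta_1}{\eta-\zeta_2}\big|$ and $m=\cosh(\xi/3)$. The last inequality says that $|Q(\eta)|^{1/2}+|Q(\eta^*)|^{1/2}\le2\cosh(\xi/2)$. By concavity of $x^{2/3}$ and the AM–GM inequality,
$$\frac{|Q(\eta)|^{1/3}+|Q(\eta^*)|^{1/3}}2\le\cosh^{2/3}\frac\xi2=\Big(\frac{m+1}2\,(2m-1)^2\Big)^{1/3}\le\frac{3m-1}2 .$$

A suitable rotation $\chi$ of $\big(\frac{\eta-\zeta_1}{\eta-\zeta_2}\big)^{\pm1}$ maps $\mathbb D$ onto the upper half-plane, $T^-$ onto the negative axis, and $0$ to $e^{i\pi\sigma}$. The mean value property for $\operatorname{Im}\chi^{1/3}$ and $\operatorname{Im}\chi^{-1/3}$ gives
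$$\frac1{2\pi}\int_{T^-}m\,|d\eta|=\frac{\sin(\pi\sigma/3)}{\sin(\pi/3)}.$$
Therefore
$$J_+\le\Lambda:=\sqrt3\sin\frac{\pi\sigma}3-\frac\sigma2. \tag{12}$$

**Lemma 4.** *For $0<\sigma<1$ we have $\Lambda<1$ and*
$$\frac{\Lambda}{1-\Lambda}\Big(1-\cos\frac{\pi\tau}3\Big)\le\frac23\sigma-\frac38\sigma^2\le y\cos\frac{\pi\sigma}3-1 .$$

By (12) and Lemma 4,
$$1-J_+\cos\frac{\pi\tau}3\le(1-J_+)\,y\cos\frac{\pi\sigma}3.$$
Together with (11), this gives $J_-\le(1-J_+)y$, which is (10). It remains to prove the lemma.

*Proof of Lemma 4.* All decimals below are exact rational numbers.

By their alternating Taylor series, $\Lambda/\sigma$ is a convex function of $\sigma^2\in[0,1]$, and $(1-\cos(\pi\tau/3))/\tau^2$ is a convex function of $\tau^2\in[0,1]$. The endpoint values of the first are $\pi/\sqrt3-\frac12<1.32$ and $1$. Those of the second are $\pi^2/18<0.55$ and $0.5$. Hence
$$\Lambda\le\sigma(1.32-0.32\sigma^2),\qquad1-\Lambda\ge\tau(1-0.32\sigma-0.32\sigma^2)>0,$$
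$$1-\cos(\pi\tau/3)\le\tau^2\big(0.5+0.05(1-\tau^2)\big)\le\tau^2(0.5+0.1\sigma).$$
The left inequality of the lemma now follows from the identity
$$\begin{aligned}&\big(\tfrac23-\tfrac38\sigma\big)(1-0.32\sigma-0.32\sigma^2)-(1-\sigma)(0.5+0.1\sigma)(1.32-0.32\sigma^2)\\&\qquad=\tfrac1{3000}\big(20-181\sigma+596\sigma^2-24\sigma^3-96\sigma^4\big).\end{aligned}$$
Indeed, the last polynomial is at least $20-181\sigma+476\sigma^2$, which is positive because $181^2<80\cdot476$.

For the right inequality, write $y=\sum y_j\sigma^j$. The equation $(1-\sigma^2)y'=\frac23y$ gives $jy_j=\frac23y_{j-1}+(j-2)y_{j-2}$. Thus
$$(y_0,\dots,y_5)=\big(1,\tfrac23,\tfrac29,\tfrac{22}{81},\tfrac{38}{243},\tfrac{134}{729}\big),$$
and $y_j\ge0.55\,y_{j-2}$ for $j\ge6$. Since $\cos(\pi\sigma/3)\ge1-0.55\sigma^2$,
$$\begin{aligned}y\cos\frac{\pi\sigma}3-1&\ge\tfrac23\sigma-0.328\sigma^2-0.096\sigma^3+0.034\sigma^4+0.034\sigma^5\\&\ge\tfrac23\sigma-\sigma^2\big(0.328+0.096\sigma-0.068\sigma^3\big).\end{aligned}$$
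The maximum of the last bracket is $0.328+0.064\sqrt{8/17}<\frac38$. ∎

## 4. Proof of Theorem 2(b) and (c)

**Lemma 5.** *If $g$ is holomorphic near $\overline{\mathbb D}$ and $C\subset\mathbb D$ is a closed convex curve, then*
$$\operatorname{Re}\int_Cg\,|dz|\le\int_{\mathbb T}|g|\,|dz|.$$

*Proof.* We may assume that $C$ is a polygon with vertices $z_j$ in counterclockwise order. Let $e^{i\gamma_j}$ be the outer normal of $[z_j,z_{j+1}]$, and let $H'=g$. On that side $|dz|=-ie^{-i\gamma_j}dz$, so summation by parts gives
$$\int_Cg\,|dz|=\sum_jH(z_j)\int_{\gamma_{j-1}}^{\gamma_j}e^{-i\gamma}d\gamma .$$
By the maximum principle, the real part is at most $\int_0^{2\pi}\max_{\mathbb T}\operatorname{Re}(e^{-i\gamma}H)\,d\gamma$. By Cauchy's perimeter formula, this is the perimeter of the convex hull of $H(\mathbb T)$. It is at most the length $\int_{\mathbb T}|g|$ of that closed curve. ∎

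**Proof of (b).** Letting $C$ collapse onto a doubled diameter, and using the sharpness of (1), gives $A_p\ge\sec^p(\pi/2p)$.

Let $1<p\le2$ and $\beta=1/(1-\cos(\pi p/2))\in[\frac12,1)$. We claim that
$$\cos^p\theta\le1-\beta+\beta\cos p\theta\qquad(|\theta|\le\pi/2). \tag{13}$$
The right side minus the left side vanishes at $0$ and at $\pi/2$. Its derivative is $p(\rho-\beta)\sin p\theta$, where $\rho=\cos^{p-1}\theta\,\sin\theta/\sin p\theta$. Now
$$(\log\rho)'=\cot\theta-(p-1)\tan\theta-p\cot p\theta .$$
This expression vanishes at $p=1$ and $p=2$. It is convex in $p$, because $x\cot x$ is concave on $(0,\pi)$. So $\rho$ is nonincreasing, the difference first rises and then falls, and (13) follows.

By positivity of the Poisson kernel and approximation, it suffices to consider $f=\operatorname{Re}F>0$, with $F$ holomorphic near $\overline{\mathbb D}$ and $F(0)$ real. By (13), Gabriel's theorem and Lemma 5,
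$$\int_Cf^p\le(1-\beta)\int_C|F|^p+\beta\operatorname{Re}\int_CF^p\,|dz|\le(2-\beta)\int_{\mathbb T}|F|^p .$$
The Verbitsky–Essén inequality [V, E] states that $\|F\|_p\le\sec(\pi/2p)\,\|\operatorname{Re}F\|_p$ when $1<p\le2$ and $F(0)$ is real. This gives the upper bound for $p\le2$, and in particular $A_2\le3$.

The bound for $2\le p\le4$ follows from $A_2\le3$ and $A_4=2$ by Riesz–Thorin interpolation for each fixed $C$. ∎

**Proof of (c).** Let $f\in C_c^\infty(0,\infty)$ be real, and let $u$ be its Poisson integral in the upper half-plane. Then $u$ is smooth up to the boundary and $u=O(1/|z|)$ at infinity. Apply the definition of $A_2$ in the discs $|z-iR|<R$ and let $R\to\infty$. This gives
$$\int_Cu^2\,|dz|\le A_2\int f^2\,dx$$
for closed convex curves in the open upper half-plane, and by continuity in the closed one.

Take $M>1$ with $\operatorname{supp}f\subset(0,M)$. Let $C_\varepsilon$ bound the convex set $\{0\le x\le M,\ \varepsilon(x-1)_+\le y\le\varepsilon x\}$. Then
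$$\int_{C_\varepsilon}u^2\,|dz|\ge2\int f^2\,dx-2\varepsilon B(f)+O(\varepsilon^2),$$
where
$$B(f)=\int\big(x+(x-1)_+\big)f\,\mathcal Df\,dx,\qquad\mathcal Df(x)=-u_y(x,0)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{f(x)-f(\xi)}{(x-\xi)^2}\,d\xi .$$
It suffices to find $f$ with $B(f)<0$.

Write $f(x)=x^{-1/2}k(t)$ with $t=\log x$. The Poisson integral of $x_+^{-1/2}$ is $\operatorname{Re}z^{-1/2}$, so $\mathcal D(x_+^{-1/2})=0$ for $x>0$. Hence, substituting $\xi=xe^v$,
$$x^{3/2}\mathcal Df(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{k(t)-k(t+v)}{4\sinh^2(v/2)}\,e^{-v/2}dv=\frac\pi2k'(t)+O(\|k''\|_\infty).$$
The last step uses Taylor's formula and $\int_{\mathbb R}v/\sinh(v/2)\,dv=2\pi^2$.

Take $k(t)=k_0(t/T)$, where $k_0\in C_c^\infty(\mathbb R)$ and $k_0(0)=1$. Then
$$B(f)=\frac\pi2\int_{\mathbb R}\big(1+(1-e^{-t})_+\big)kk'\,dt+O(1/T)=-\frac\pi4\int_0^\infty e^{-t}k^2\,dt+O(1/T).$$
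This tends to $-\pi/4$ as $T\to\infty$. Hence $A_2>2$. ∎
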